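\documentclass[twoside,11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}

\newtheorem{lem}{LEMMA}[section]
\newtheorem{theo}[lem]{THEOREM}
\newtheorem{coro}[lem]{COROLLARY}
\theoremstyle{definition}
\newtheorem{definition}[lem]{Definition}
\newtheorem{rem}[lem]{Remark}
\newtheorem{ex}[lem]{Example}

\newcommand\C{{\mathbb C}}
\newcommand\bP{{\mathbb P}}
\newcommand\cO{{\mathcal O}}
\newcommand\cC{{\mathcal C}}
\newcommand\dd{{\mathrm d}}
\newcommand\dist{\operatorname{dist}}
\newcommand\vol{\operatorname{vol}}
\newcommand\tr{\operatorname{tr}}
\newcommand\Ball{\operatorname{Ball}}

\begin{document}

\title{\bf Hyperbolic Sets as Attractors in $\bP^k$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that holomorphic dynamics in complex projective space, of any
dimension, admits no uniformly hyperbolic strange attractor. If a compact
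hyperbolic set has at least one expanding direction, then the points
attracted to it form a set of Lebesgue measure zero. Hence, for an Axiom~A
endomorphism of $\bP^k$, almost every orbit converges to an attracting cycle
and the Julia set has measure zero. The proof starts from the device by
which Bonifant, Dabija and Milnor showed that an elliptic curve in $\bP^2$
cannot be trapped: a transverse structure which is not holomorphic is pulled
back by high iterates. Their argument needs conformal expansion, and we
replace this by an averaged estimate which comes from the degree of the map.
The same device shows that every smooth subvariety which is a trapped
attracting set is rationally connected.
\end{abstract}

\section{Introduction.}\label{s:intro}

Let $f$ be a dominant rational map of $\bP^k=\bP^k(\C)$ of algebraic degree
$d\ge2$. Consider a nonempty compact set $K$ with $f(K)\subset K$ which
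contains no point of indeterminacy. Following Bonifant, Dabija and Milnor
\cite{BDM}, we distinguish two ways in which $K$ may attract.

\begin{quotation}
\noindent$\bullet$ $K$ is a \emph{measure-theoretic attracting set} if its
\emph{basin}, the set of points whose orbits are defined and converge to $K$,
has positive Lebesgue measure.\smallskip

\noindent$\bullet$ $K$ is a \emph{trapped attracting set} if
$K=\bigcap_nf^n(N)$ for some compact neighborhood $N$ of $K$ with
$f(N)\subset N$. This is the stronger condition.
\end{quotation}

In real dynamics the best understood chaotic attractors are the uniformly
hyperbolic ones, such as the solenoid. The problem treated here is whether
they have any counterpart in $\bP^k$. \emph{Can a hyperbolic set with an
expanding direction attract, in either sense? In particular, can the Julia set
of an Axiom~A endomorphism have positive measure?}

For $k=1$ the answer is classical and negative. (See \cite[\S19]{Mi}.) For
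polynomial automorphisms of $\C^2$, a hyperbolic attractor of saddle type
would contain a bounded entire curve, which is absurd. (Compare \cite{BS}.)
No such shortcut is available in projective space, where chaotic trapped
attractors do exist. Examples, both algebraic and non-algebraic, are given in
\cite{FW}, \cite{JW}, \cite{FS2}, \cite{Ro}, and their ergodic theory is
developed in \cite{Di}, \cite{Da}, \cite{DT}, \cite{Ta}. Axiom~A maps of
$\bP^2$ are studied in \cite{FS1}. We know of no earlier answer to the
question when $k\ge3$.

We will prove that the answer is negative in every dimension (Theorem
\ref{th:main} and Corollary \ref{co:axA}). No pinching of the expansion rates
is assumed, the set need not be locally maximal, and it may contain critical
points.

The closest earlier result is that of \cite[\S7]{BDM}, which excludes the
most obvious candidate, an elliptic curve in $\bP^2$ carrying an expanding
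map. The proof there takes a smooth retraction $\pi$ onto the curve and forms
$f^{-n}\circ\pi\circ f^n$. Attraction makes these new retractions more and
more nearly holomorphic on nearby elliptic curves. This is impossible, since
the nearby curves have varying moduli. We will use the same idea, but two
things must change. A general hyperbolic set is not a manifold, so there is
nothing to retract onto or to deform. We therefore keep only the field of
planes which would be the kernel of the retraction, and we obtain the
contradiction from curvature. More seriously, with two or more expanding
directions the map is not conformal, and the pulled back fields need not
become nearly holomorphic at all. We show that they do so in a weighted mean,
and that this is enough.
\medskip

{\bf Plan of the Remaining Sections.} Section \ref{s:hyp} gives the
definitions and states the main theorem. Section \ref{s:pull} estimates the
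dilatation of the pulled back plane fields. Section \ref{s:cur} deduces that a
hyperbolic set with $p$ expanding directions cannot support a positive closed
current of bidimension $(p,p)$. Section \ref{s:meas} constructs such a current
from a basin of positive measure, and so completes the proof. Section
\ref{s:alg} extends the theorem on elliptic curves in a second direction, by
showing that a smooth trapped subvariety of any dimension is rationally
connected (Theorem \ref{th:rc}). Some remaining questions are listed in
Section \ref{s:open}.

\begin{rem}{\bf The Ambient Space Matters.}\label{rm:amb}
If $X$ is an elliptic curve, then the map $(t,z)\mapsto(2t,z^4)$ of
$X\times\bP^1$ has $X\times\{0\}$ as a trapped hyperbolic attractor. Thus the
proof has to use some special property of $\bP^k$. It uses the positivity of
the tangent bundle, much as in Van de Ven's theorem \cite{V} that only linear
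subspaces have a holomorphically split normal sequence.
\end{rem}

\begin{rem}{\bf One Expanding Direction.}\label{rm:one}
When there is a single expanding direction the expansion is conformal, and
one can approach the problem by the methods which Ghys \cite{Gh} used for
holomorphic Anosov maps. That case may well be familiar to experts. The main
difficulty overcome here lies in the non-conformal case.
\end{rem}

\section{Hyperbolic Sets and Transverse Derivatives.}\label{s:hyp}

Write $T$ for the holomorphic tangent bundle of $\bP^k$, with the
Fubini--Study metric. Its K\"ahler form $\omega$ is normalized so as to
represent $c_1(\cO(1))$. The letter $C$ will stand for various constants which
depend neither on $n$ nor on the point of $K$.

Suppose that $E\subset T|_K$ is a continuous complex subbundle of codimension
$p$, that $Df(E)\subset E$, and that $Df$ is invertible on the quotient $T/E$.
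Decompose each vector as $v=v_E+v_\perp\in E\oplus E^\perp$. Then for $x\in K$
we have
\begin{equation}\label{eq:block}
Df^n(x)=\begin{pmatrix}A_n(x)&B_n(x)\\0&Q_n(x)\end{pmatrix},
\qquad s_n(x)=\|A_n(x)\|,\qquad m_n(x)=\|Q_n(x)^{-1}\|^{-1}.
\end{equation}
Thus $s_n$ is the largest stretching along $E$, and $m_n$ is the least
stretching across $E$. The block $A_n$ is allowed to be singular.

\begin{definition}{\bf Hyperbolicity.}\label{df:hyp}
The set $K$ is \emph{hyperbolic of index $p$} if there are such a bundle $E$
and a number $\lambda<1$ with
$$s_n\le C\lambda^n\qquad\text{and}\qquad 1/m_n\le C\lambda^n$$
throughout $K$. (For $p=0$ only the first condition is imposed.) For $p\ge1$,
it is \emph{partially hyperbolic of index $p$} if the weaker conditions
$s_n\le C\lambda^n$ and $s_n/m_n\le C\lambda^n$ hold.
\end{definition}

For non-invertible maps, hyperbolicity is usually defined by a splitting
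$E^s\oplus E^u$ over the space of backward orbits. The stable space does not
depend on the backward orbit, and $E^u$ projects onto $T/E^s$ with bounded
distortion. Hence the usual definition implies ours, with $E=E^s$ and
$p=\dim E^u$.

\begin{quote}
\begin{theo}{\bf No Hyperbolic Attractors.}\label{th:main}
Let $f$ be a dominant rational map of $\,\bP^k$ of degree $d\ge2$, and let $K$
be a compact hyperbolic set of index $p\ge1$, disjoint from the indeterminacy
set. Then the basin of $K$ has Lebesgue measure zero. In particular, $K$ is
not a trapped attracting set.
\end{theo}
\end{quote}

\begin{quote}
\begin{coro}{\bf Axiom A Maps.}\label{co:axA}
Let $f$ be a holomorphic endomorphism of $\,\bP^k$ of degree $d\ge2$ whose
nonwandering set is a finite disjoint union of hyperbolic sets. Then $f$ has
finitely many attracting cycles, and the union of their basins has full
measure. This union is the Fatou set, so the Julia set has measure zero.
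\end{coro}
\end{quote}

The proofs will be completed in \S\ref{s:meas}. We begin with an elementary
bound.

\begin{quote}
\begin{lem}{\bf Bounded Slope.}\label{lm:slope}
If $K$ is partially hyperbolic, then there is a constant $M\ge1$ with
$\|B_n(x)\,Q_n(x)^{-1}\|\le M$ for all $n$ and all $x\in K$.
\end{lem}
\end{quote}

{\bf Proof.} Put $x_j=f^j(x)$. Multiplying the triangular matrices, we find
$$B_n(x)\,Q_n(x)^{-1}=\sum_{j=0}^{n-1}A_{n-1-j}(x_{j+1})\,B_1(x_j)\,
Q_1(x_j)^{-1}\,Q_{n-1-j}(x_{j+1})^{-1}.$$
The $j$-th term has norm at most $C\lambda^{n-1-j}$. \qed

\begin{rem}{\bf Uniformity Is Needed.}\label{rm:unif}
It is proved in \cite[\S6]{BDM} that, for a map of $\bP^2$ preserving a pencil
of lines, an invariant elliptic curve with negative transverse Lyapunov
exponent has a basin of positive measure. Such a curve is expanded uniformly,
but its transverse derivative contracts only along almost every orbit.
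Theorem \ref{th:main} makes no assertion about sets of this kind.
\end{rem}

\section{Pulling Back a Plane Field.}\label{s:pull}

Let $F\subset T$ be a $C^\infty$ complex subbundle of codimension $p$ over an
open set. For a smooth local section $v$ of $F$, the class of $\bar\partial v$
modulo $F$ depends only on the value of $v$ at the given point. This defines a
$(0,1)$-form $\mu_F$ with values in ${\rm Hom}(F,T/F)$, which we call the
\emph{dilatation} of $F$. It vanishes exactly when $F$ is holomorphic. If
$\mu_{jl}$ are its entries in unitary frames, we measure its size by the
$(1,1)$-form
$$b_F=\frac1{2\pi}\sum_{j,l}i\,\overline{\mu_{jl}}\wedge\mu_{jl}~\ge~0,$$
which does not depend on the frames.

\begin{quote}
\begin{lem}{\bf Curvature of the Quotient.}\label{lm:curv}
The first Chern class of $T/F$ is represented by a smooth closed real
$2$-form $\gamma_F$ whose $(1,1)$-part satisfies
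$$\gamma_F^{1,1}~\ge~p\,\omega-b_F.$$
\end{lem}
\end{quote}

{\bf Proof.} Identify $T/F$ with $F^\perp$. With respect to
$T=F\oplus F^\perp$, the Chern connection of $T$ has the form
$$\begin{pmatrix}\nabla^F&-\sigma^*\\ \sigma&\nabla^\perp\end{pmatrix},$$
where $\sigma$ is a $1$-form with values in ${\rm Hom}(F,F^\perp)$. The
$(0,1)$-part of the Chern connection is $\bar\partial$, so
$\sigma^{0,1}=\mu_F$. The curvature of $\nabla^\perp$ equals
$R_\perp+\sigma\wedge\sigma^*$, where $R_\perp$ is the lower diagonal block of
the curvature $R$ of $T$. Set
$$\gamma_F=\frac i{2\pi}\tr R_\perp+
\frac1{2\pi}\sum_{j,l}i\,\sigma_{jl}\wedge\overline{\sigma_{jl}}\,.$$
By the Euler sequence, $T$ with its metric is a quotient of
$\cO(1)^{\oplus(k+1)}$. Hence $\frac i{2\pi}\langle Rv,v\rangle\ge\omega$ for
each unit vector $v$, and the first term is at least $p\,\omega$. In the
$(1,1)$-part of the second term, the forms $\sigma_{jl}^{1,0}$ make a
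nonnegative contribution, while the forms $\sigma_{jl}^{0,1}$ contribute
$-b_F$. \qed
\medskip

For the rest of this section, let $K$ be partially hyperbolic of index $p$. We
write $\alpha_n=(f^n)^*\omega$. This is a smooth form near $K$.

\begin{quote}
\begin{lem}{\bf The Pulled Back Fields.}\label{lm:pull}
There is a smooth subbundle $F_0\subset T$ near $K$ such that each
$F_n=(Df^n)^{-1}(F_0)$ is a smooth subbundle of codimension $p$ on some
neighborhood of $K$, with the following properties.

{\bf(a)} Near $K$, the smooth bundle $T/F_n$ is isomorphic both to $T/F_0$ and
to $(f^n)^*(T/F_0)$.

{\bf(b)} At every point of $K$ we have $\;b_{F_n}\le C\,(s_n/m_n)^2\,\alpha_n$.
\end{lem}
\end{quote}

{\bf Proof.} Let $\epsilon=1/(2M)$, with $M$ as in Lemma \ref{lm:slope}. Extend
$E$ continuously to a neighborhood of $K$, and approximate it by a smooth
subbundle $F_0$. We may assume that over $K$ this is the graph of a map
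$P:E\to E^\perp$ with $\|P\|\le\epsilon$. The linear map
$v\mapsto v_\perp-Pv_E$ has kernel $F_0$ and norm at most $2$. For
$w\in E^\perp(x)$, it sends $Df^nw$ to $Q_nw-PB_nw$, which has norm at least
$\|Q_nw\|/2$. Therefore
\begin{equation}\label{eq:across}
\dist(Df^nw,\,F_0)~\ge~m_n\|w\|/4\qquad\text{for}\quad w\in E^\perp(x).
\end{equation}
Thus $Df^n$ maps $E^\perp(x)$ isomorphically onto the fiber of $T/F_0$ at
$f^n(x)$. It follows that $F_n$ is a smooth subbundle near $K$, and that $Df^n$
induces an isomorphism $T/F_n\to(f^n)^*(T/F_0)$. On $K$ the inverse of this
isomorphism has norm at most $4/m_n$. Furthermore, $T/F_n$ and $T/F_0$ are both
isomorphic to $E^\perp$ over $K$. An isomorphism over $K$ can be extended to a
neighborhood and then smoothed. This proves (a).

Next let $v\in F_n(x)$. Since $Df^nv\in F_0$, we have
$$\|Q_nv_\perp\|\le\epsilon\,\|A_nv_E+B_nv_\perp\|
\le\epsilon\,s_n\|v\|+\tfrac12\|Q_nv_\perp\|.$$
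Hence $\|Q_nv_\perp\|\le2\epsilon s_n\|v\|$ and
$\|B_nv_\perp\|\le s_n\|v\|$, so that
\begin{equation}\label{eq:along}
\|Df^nv\|~\le~3\,s_n\|v\|\qquad\text{for}\quad v\in F_n(x).
\end{equation}

The bundle map $Df^n:T\to(f^n)^*T$ is holomorphic, so it commutes with
$\bar\partial$. Apply this to a smooth section $v$ of $F_n$. For every tangent
vector $\xi$ we obtain
$$Df^n\big(\mu_{F_n}(\bar\xi)\,v\big)~=~
\mu_{F_0}\big(\overline{Df^n\xi}\big)\,Df^nv\qquad\text{in}\quad T/F_0.$$
Since $\mu_{F_0}$ is bounded on $K$, the bounds (\ref{eq:across}) and
(\ref{eq:along}) yield
$\|\mu_{F_n}(\bar\xi)\|\le C\,(s_n/m_n)\,\|Df^n\xi\|$. This is (b). \qed
\medskip

If the expansion is conformal, then $\alpha_n\le Cm_n^2\,\omega$, and (b) says
that the dilatation tends uniformly to zero. This is the situation of
\cite{BDM}. In general $\alpha_n$ is as large as the \emph{fastest} expansion
allows, and the bound (b) may grow exponentially. The remedy is to multiply by
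$\alpha_n^{p-1}$. This factor uses up the $p-1$ fastest directions, so that the
dilatation is tested only along the slowest one.

An inequality between $(p,p)$-forms will mean that their difference is a sum
of products of nonnegative $(1,1)$-forms.

\begin{quote}
\begin{lem}{\bf The Weighted Dilatation Is Small.}\label{lm:weight}
At every point of $K$,
$$b_{F_n}\wedge\alpha_n^{p-1}~\le~C\,s_n^2\;\omega\wedge\alpha_n^{p-1}.$$
\end{lem}
\end{quote}

{\bf Proof.} Diagonalize at the given point, so that $\omega=\sum e_j$ and
$\alpha_n=\sum a_je_j$. Here the $e_j$ are nonnegative $(1,1)$-forms of rank
one, and $a_1\ge\cdots\ge a_k\ge0$ are the squares of the singular values of
$Df^n$. With $I$ ranging over the $p$-element subsets of $\{1,\dots,k\}$, and
with $a_I$ and $e_I$ denoting products, we have
$$\alpha_n^p=p!\sum_Ia_I\,e_I,\qquad
\omega\wedge\alpha_n^{p-1}=(p-1)!\sum_I\Big(\sum_{j\in I}
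a_{I\setminus\{j\}}\Big)e_I.$$
The largest element $j$ of $I$ is at least $p$, so that
$a_I\le a_p\,a_{I\setminus\{j\}}$. Therefore
\begin{equation}\label{eq:wedge}
\alpha_n^p~\le~p\,a_p\;\omega\wedge\alpha_n^{p-1}.
\end{equation}
Choose a unit vector $w\in E^\perp$ with $\|Q_nw\|=m_n$. On the subspace
$E\oplus\C w$, which has dimension $k-p+1$, the norm of $Df^n$ is at most
$s_n+(1+M)m_n\le Cm_n$. By the minimax principle, $a_p\le Cm_n^2$. Now combine
(\ref{eq:wedge}) with Lemma \ref{lm:pull}(b). \qed

\begin{rem}{\bf Degrees in Place of Derivatives.}
The advantage of the form $\omega\wedge\alpha_n^{p-1}$ is that its integral
against a closed current is determined by the degree. Briend and Duval
\cite{BrD} used a count of this kind to control inverse branches.
\end{rem}

\section{Nonexistence of Closed Currents.}\label{s:cur}

A positive closed current $\tau$ of bidimension $(p,p)$ will play the part of
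the elliptic curve. Its \emph{mass} is $\langle\tau,\omega^p\rangle$.

\begin{quote}
\begin{theo}{\bf No Closed Current.}\label{th:cur}
A partially hyperbolic set $K$ of index $p\ge1$ supports no nonzero positive
closed current of bidimension $(p,p)$.
\end{theo}
\end{quote}

{\bf Proof.} Write $\gamma_n=\gamma_{F_n}$. By Lemma \ref{lm:pull}(a), the
forms $\gamma_n$, $\gamma_0$ and $(f^n)^*\gamma_0$ are cohomologous on some
neighborhood of $K$. Also $f^*\omega$ is cohomologous to $d\cdot\omega$ outside
the indeterminacy set, so $\alpha_n$ is cohomologous to $d^n\omega$ near $K$.

For a positive closed current $\tau$ of bidimension $(p,p)$ and mass one,
supported in $K$, define
$$c(\tau)=\langle\tau,\;\gamma_0\wedge\omega^{p-1}\rangle.$$
We evaluate this number in two ways. First, only the $(1,1)$-part of
$\gamma_n$ contributes to $\langle\tau,\gamma_n\wedge\alpha_n^{p-1}\rangle$.
Since $\tau$ has measure coefficients, inequalities between forms need only
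hold at the points of $K$. Hence Lemmas \ref{lm:curv} and \ref{lm:weight} give
\begin{align*}
d^{n(p-1)}\,c(\tau)~=~\langle\tau,\;\gamma_n\wedge\alpha_n^{p-1}\rangle
~&\ge~(p-C\lambda^{2n})\,\langle\tau,\;\omega\wedge\alpha_n^{p-1}\rangle\\
&=~(p-C\lambda^{2n})\,d^{n(p-1)}.
\end{align*}
Letting $n\to\infty$, we see that
\begin{equation}\label{eq:pos}
c(\tau)~\ge~p\qquad\text{for every such }\tau.
\end{equation}

On the other hand, $\tau_n=d^{-np}(f^n)_*\tau$ is again a positive closed
current supported in $K$. Its mass is
$d^{-np}\langle\tau,\alpha_n^p\rangle=1$, and
$$c(\tau_n)~=~d^{-np}\,\langle\tau,\;(f^n)^*\gamma_0\wedge\alpha_n^{p-1}\rangle
~=~d^{-n}\,c(\tau).$$
Since $d\ge2$, this contradicts (\ref{eq:pos}) for large $n$. \qed

\begin{rem}{\bf Attracting Sets.}\label{rm:dim}
Daurat \cite{Da} defines the dimension of a trapped attracting set to be the
largest $s$ for which it supports a nonzero positive closed current of
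bidimension $(s,s)$. Theorem \ref{th:cur} shows that an attracting set of
dimension $s\ge1$ is never partially hyperbolic of index $s$. No expansion is
assumed in this statement.
\end{rem}

\section{From Positive Measure to a Closed Current.}\label{s:meas}

Now let $K$ be hyperbolic of index $p\ge1$. The two lemmas of this section
adapt arguments from smooth dynamics. For the first compare Bowen and Ruelle
\cite{BR} and Alves and Pinheiro \cite{AP}, and for the second compare Ruelle
and Sullivan \cite{RS}. We give proofs because $f$ may have critical points on
$K$.

Extend $E$ continuously to a neighborhood of $K$, and consider the cones
$$\cC=\{v~;~\|v_E\|\le(M+2)\,\|v_\perp\|\}.$$
By (\ref{eq:block}) and Lemma \ref{lm:slope}, a high iterate $g$ of $f$ maps
each nonzero vector of $\cC|_K$ to a vector with
$\|v_E\|\le(M+1)\|v_\perp\|$, and multiplies its length by at least $3$. By
continuity, $K$ has a compact neighborhood $V$, near which $g$ is holomorphic,
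such that
\begin{equation}\label{eq:cone}
Dg(v)\in\cC\quad\text{and}\quad\|Dg(v)\|\ge2\|v\|\qquad\text{whenever}\quad
v\in\cC(z)\quad\text{and}\quad z,\,g(z)\in V.
\end{equation}
An \emph{unstable disk} will mean an embedded $p$-dimensional complex ball in
$V$ whose tangent spaces lie in $\cC$.

\begin{quote}
\begin{lem}{\bf Finding a Disk.}\label{lm:disk}
If the basin of $K$ has positive measure, then $K$ contains an unstable disk.
\end{lem}
\end{quote}

{\bf Proof.} Choose a compact neighborhood $V'$ of $K$ in the interior of $V$.
Since $g$ is dominant, the preimage of a null set is null. Hence the points
whose $g$-orbits stay in $V'$ and converge to $K$ form a set of positive
measure. Foliate small coordinate boxes by parallel unstable disks, and apply
the theorems of Fubini and Egorov. We obtain an unstable disk $D$ and a compact
set $S\subset D$, of positive volume in $D$, such that $g^n(S)\subset V'$ for
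all $n\ge0$ and such that $\dist(g^n(x),K)\to0$ uniformly for $x\in S$.
\smallskip

\emph{Cells.} Let $D_n$ be the open set of $y\in D$ such that
$y,g(y),\dots,g^n(y)$ lie in the interior of $V$. By (\ref{eq:cone}), $g^n$ is
an immersion on $D_n$, tangent to $\cC$. Let $\rho_n$ be the metric which it
induces on $D_n$. Then $\rho_n\ge2^{n-j}\rho_j$ for $j\le n$. Write
$\Ball_n(x,r)$ for the open balls of the associated path distance.

At each $z\in V$, rotate the standard affine chart by a unitary transformation
to get coordinates $(\xi,\zeta)\in\C^p\times\C^{k-p}$ centered at $z$, with the
$\zeta$-space tangent to $E(z)$. There is a constant $L>1$ such that, within a
uniform distance of $z$, every $v\in\cC$ satisfies
$\|v\|/L\le|\dd\xi(v)|\le L\|v\|$.

Fix a small $\delta>0$. A path which starts at $x\in S$ and has
$\rho_n$-length at most $L\delta$ also has $\rho_j$-length at most $L\delta$
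for each $j\le n$. It therefore stays in a compact subset of $D_n$. Using the
chart centered at $g^n(x)$ and lifting radial segments, we obtain an inverse
branch of $\xi\circ g^n$ on the ball $|\xi|<\delta$, sending $0$ to $x$. For
$r\le\delta$, let the \emph{cell} $\Delta_n(x,r)$ be the image of the ball
$|\xi|<r$ under this branch. Then
\begin{equation}\label{eq:cells}
\Ball_n(x,r/L)~\subset~\Delta_n(x,r)~\subset~\Ball_n(x,Lr),
\end{equation}
and $g^n$ carries $\Delta_n(x,r)$ bijectively onto the graph of a holomorphic
map $\zeta=\zeta(\xi)$ with uniformly bounded derivative.
\smallskip

\emph{Distortion.} Let $J_n$ be the factor by which $g^n$ multiplies volume on
$D_n$, and set $R=\delta/(2L^2)$. A point $y\in\Delta_n(x,R)$ can be joined to
$x$ by a path whose $\rho_j$-length is less than $2^{j-n}\delta/(2L)$ for each
$j\le n$. By (\ref{eq:cells}), this path lies in $\Delta_j(x,\delta/2)$. By
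Cauchy's estimates, the tangent plane to the graph
$g^j(\Delta_j(x,\delta/2))$ is a uniformly Lipschitz function of the point.
The logarithm of the volume expansion of $Dg$ on a $p$-plane in $\cC$ is a
smooth function of the point and the plane. Summing over $j$, we get
\begin{equation}\label{eq:dist}
|\log J_n(y)-\log J_n(x)|~\le~C\sum_{j<n}2^{j-n}~\le~C.
\end{equation}

\emph{Covering.} Put $r=R/(2L^2)$. Choose a maximal family of points
$x_i\in S$ with mutual $\rho_n$-distances at least $2Lr$. By
(\ref{eq:cells}), the cells $\Delta_n(x_i,r)$ are disjoint, while the cells
$\Delta_n(x_i,R)$ cover $S$. By (\ref{eq:dist}), the small and the large cells
have comparable volumes. Therefore
$$\sum_i\vol\Delta_n(x_i,r)~\ge~\vol(S)/C.$$
All of these cells lie within distance $C2^{-n}$ of the compact set $S$, so
that
$$\sum_i\vol\big(\Delta_n(x_i,r)\setminus S\big)~\to~0
\qquad\text{as}\quad n\to\infty.$$
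Hence we can select one cell for each $n$, in such a way that the proportion
of it lying outside $S$ tends to zero. Let $\Gamma_n$ be its image under $g^n$.
By (\ref{eq:dist}), the proportion of the graph $\Gamma_n$ lying outside
$g^n(S)$ also tends to zero. After passing to a subsequence, the charts
converge and the graphs converge to an unstable disk $\Gamma$. Every point of
$\Gamma$ is a limit of points of the sets $g^n(S)$, and hence belongs to $K$.
\qed

\begin{quote}
\begin{lem}{\bf From Disk to Current.}\label{lm:current}
If $K$ contains an unstable disk $\Gamma$, then it supports a positive closed
current of bidimension $(p,p)$ and mass one.
\end{lem}
\end{quote}

{\bf Proof.} Shrinking $\Gamma$, we may assume that it has finite volume. The
volume forms $\nu_n=(g^n)^*\omega^p$ on $\Gamma$ then satisfy
$\int_\Gamma\nu_n\le C\Lambda^n$ for some $\Lambda>1$. Choose an integer
$\ell\ge2$ with $\Lambda^{1/\ell}<2$, and a smooth function
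$\chi:\Gamma\to[0,1]$ with compact support, not identically zero. The positive
current
$$\tau_n=(g^n)_*\big(\chi^\ell\,[\Gamma]\big)$$
is supported in $K$. Its mass $t_n=\int\chi^\ell\,\nu_n$ is bounded away from
zero, by (\ref{eq:cone}).

Let $\beta$ be a smooth $(2p-1)$-form on $\bP^k$. In the metric induced on
$\Gamma$ by $g^n$, the form $(g^n)^*\beta$ is bounded, while $\dd\chi$ has norm
at most $C2^{-n}$. Using H\"older's inequality, it follows that
$$|\langle\tau_n,\dd\beta\rangle|
=\Big|\int_\Gamma\dd(\chi^\ell)\wedge(g^n)^*\beta\Big|
\le C2^{-n}\int_\Gamma\chi^{\ell-1}\nu_n
\le C2^{-n}\,t_n^{1-1/\ell}\,\Lambda^{n/\ell}.$$
Thus $\langle\tau_n/t_n,\dd\beta\rangle\to0$, and any weak limit of the
currents $\tau_n/t_n$ has the required properties. \qed
\medskip

{\bf Proof of Theorem \ref{th:main}.} If the basin had positive measure, then
Lemmas \ref{lm:disk} and \ref{lm:current} would produce a current which is
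forbidden by Theorem \ref{th:cur}. \qed
\medskip

{\bf Proof of Corollary \ref{co:axA}.} Write the nonwandering set as a disjoint
union $K_0\cup\cdots\cup K_k$, where $K_p$ is empty or hyperbolic of index $p$.
Every orbit converges to this union. Since the $K_p$ are compact, disjoint and
forward invariant, it converges to just one of them. By Theorem \ref{th:main},
almost every orbit converges to $K_0$.

There are an iterate $g$ of $f$ and a radius $r$ such that $g$ contracts
distances by a factor of at least $4$ on each closed $r$-ball centered in
$K_0$. The $g$-orbit of any point of $K_0$ contains two points $x$ and $g^j(x)$
at distance less than $r/2$. Then $g^j$ contracts the $r$-ball about $x$ into
itself, so the orbit of $x$ converges to an attracting cycle in $K_0$. Each
such cycle attracts its $r$-neighborhood. Hence there are only finitely many
of them, and every orbit converging to $K_0$ converges to one of them.

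The union of their basins is open and of full measure, so there are no other
attracting cycles. Every Fatou component meets one of these basins. By
normality and the identity theorem, it is contained in that basin. \qed

\section{Smooth Subvarieties as Trapped Attractors.}\label{s:alg}

In this section $f$ is a holomorphic endomorphism of $\bP^k$ of degree
$d\ge2$. The first five sections treated the elliptic curve as an example of a
hyperbolic set. We now treat it as an example of an algebraic variety, and ask
which varieties can be trapped.

Invariance alone is a weak restriction. By Fakhruddin \cite{Fa}, any variety
with a polarized endomorphism, for example any abelian variety, occurs as an
invariant subvariety for some $k$ and $f$. At the other extreme, Luo and Meng
\cite{LM} and Matsuzawa and Yoshikawa \cite{MY} have recently proved that an
irreducible subvariety with $f^{-1}(X)=X$ must be linear. Trapping lies
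between these two conditions, as a simple example shows.

\begin{ex}{\bf A Trapped Conic.}\label{ex:conic}
Let $\Phi=y^2-xz$ and $0<|\epsilon|\le1/4$. The endomorphism
$$f(x:y:z)=(x^2\,:\,xz+\epsilon\,\Phi\,:\,z^2)$$
transforms $\Phi$ into $\epsilon\,\Phi\,(2xz+\epsilon\,\Phi)$. The function
$r=|\Phi|/(|x|^2+|z|^2)$ therefore satisfies
$r\circ f\le2|\epsilon|\,r\,(1+|\epsilon|r)$. This is at most $5r/8$ when
$r\le1$, so the conic $\Phi=0$ is a trapped attracting set. It is not
hyperbolic, since the map of the conic to itself has critical points. (For
more on attractors of this kind, see \cite{FS2}.)
\end{ex}

\begin{quote}
\begin{theo}{\bf Trapped Implies Rationally Connected.}\label{th:rc}
If a smooth connected subvariety $X\subset\bP^k$ is a trapped attracting set
for $f$, then $X$ is rationally connected.
\end{theo}
\end{quote}

We will need two results from algebraic geometry. The first is Yoshikawa's
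structure theorem \cite[Theorem 1.3]{Y}. (See also \cite[\S4]{MZ}.) For a
smooth projective variety $X$ with a polarized endomorphism $f$ of degree
greater than one, it gives a connected finite \'etale cover
$\iota:\widetilde X\to X$, to which some iterate of $f$ lifts, such that
$\widetilde X$ is of Fano type over its Albanese variety. (The cover is stated
to be \'etale in codimension one, which here implies \'etale.) The second is
Zhang's theorem \cite{Z} that a variety of Fano type is rationally connected.

If $\widetilde X$ has no nonzero holomorphic $1$-form, then its Albanese
variety is a point. In this case $\widetilde X$, and hence $X$, is rationally
connected. Passing to an iterate of $f$ does not affect trapping. Thus Theorem
\ref{th:rc} follows from the next lemma.

\begin{quote}
\begin{lem}{\bf No Holomorphic One-Forms.}\label{lm:forms}
Let $X$ be as in Theorem \ref{th:rc}, of dimension $m\ge1$. Let
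$\iota:\widetilde X\to X$ be a connected finite \'etale cover, and let $g$ be
an endomorphism of $\widetilde X$ with $\iota\circ g=f\circ\iota$. Then every
holomorphic $1$-form on $\widetilde X$ is zero.
\end{lem}
\end{quote}

{\bf Proof.} Otherwise there is a holomorphic $1$-form $\eta\ne0$ with
$g^*\eta=\kappa\,\eta$ for some $\kappa\in\C$. The map $g$ multiplies the class
of $\iota^*\omega$ by $d$, and so has topological degree $d^m$. Pulling back
the form $i\eta\wedge\bar\eta\wedge\iota^*\omega^{m-1}$ and integrating, we
find that $|\kappa|^2=d$. The form $\eta$ is closed but not exact, so it has a
nonzero period along some loop $c$ in $\widetilde X$.

Let $W$ be a tubular neighborhood of $X$, with nearest point retraction
$\pi:W\to X$. The cover $\iota$ extends to a finite covering
$\widetilde W\to W$, and $\pi$ lifts to a retraction
$\widetilde\pi:\widetilde W\to\widetilde X$. Choose a thinner tube $W'$ with
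$f(W')\subset W$. Since $\widetilde X$ is a deformation retract of the preimage
$\widetilde W'$, the map $g$ extends to a holomorphic lift
$g:\widetilde W'\to\widetilde W$ of $f$. Let $N$ be a trapping neighborhood,
choose $n_0$ with $f^{n_0}(N)\subset W'$, and let $U$ be the image under
$f^{n_0}$ of the interior of $N$. Since $f$ is an open map, $U$ is an open
neighborhood of $X$ with $f(U)\subset U$. Its preimage $\widetilde U$ is mapped
into itself by $g$.

Now consider the smooth closed forms
$$\eta_0=\widetilde\pi^*\eta,\qquad\eta_n=\kappa^{-n}(g^n)^*\eta_0
\qquad\text{on}\quad\widetilde U.$$
Formally, $\eta_n$ is the pull-back of $\eta$ under
$g^{-n}\circ\widetilde\pi\circ g^n$, which is the retraction used in
\cite{BDM}. Each $\eta_n$ restricts to $\eta$ on $\widetilde X$.

At points of $X$ the derivative of $\pi$ is an orthogonal projection, and so is
complex linear. Thus the $(0,1)$-part of $\eta_0$ vanishes at the points of
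$\widetilde X$. Since the sets $f^n(U)$ shrink to $X$, the supremum
$\epsilon_n$ of $|\eta_0^{0,1}|$ on $g^n(\widetilde U)$ tends to zero.
Furthermore,
$$\int_{\bP^k}\|Df^n\|^2\,\omega^k~\le~
C\int_{\bP^k}(f^n)^*\omega\wedge\omega^{k-1}~=~C\,d^n~=~C\,|\kappa|^{2n}.$$
Holomorphic maps preserve the types of forms, so it follows that
$$\|\eta_n\|_{L^2(\widetilde U)}\le C,\qquad
\|\eta_n^{0,1}\|_{L^2(\widetilde U)}\le C\epsilon_n.$$
A subsequence of the $\eta_n$ therefore converges weakly to a closed form
$\eta_\infty$ of type $(1,0)$. Such a form is holomorphic.

The period of a smooth closed form along $c$ can be computed by integrating
it against a fixed closed form with compact support in $\widetilde U$. Hence
$\eta_\infty$ has the same nonzero period as $\eta$. In particular, it defines
a nonzero holomorphic section of $\iota^*T^*$ over $\widetilde X$. But the Euler
sequence embeds this bundle in $\iota^*\cO(-1)^{\oplus(k+1)}$, which has no
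nonzero section. This contradiction proves the lemma, and with it Theorem
\ref{th:rc}. \qed

\section{Open Problems.}\label{s:open}

The methods above leave several questions unanswered.

\begin{itemize}
\item[$\bullet$] Is every irreducible trapped subvariety rationally connected,
even when it is singular? For curves in $\bP^2$ this follows from \cite{BDM}.
In higher dimensions, a cone over an elliptic curve is a case to which Lemma
\ref{lm:forms} does not apply.

\item[$\bullet$] Can a trapped attracting set of dimension $s\ge1$ be
partially hyperbolic of some index $p>s$? (Compare Remark \ref{rm:dim}.)

\item[$\bullet$] On other projective manifolds hyperbolic attractors do occur,
as in Remark \ref{rm:amb}. For a polarized endomorphism, must each component
of a trapped hyperbolic attractor be a point or a finite quotient of an
abelian variety?
\end{itemize}

\end{document}
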